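\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\OO}{\mathfrak O}
\newcommand{\m}{\mathfrak m}
\newcommand{\sM}{\mathsf M}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\renewcommand{\labelenumi}{\roman{enumi})}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
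\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\title{A quaternionic dimension formula for Siegel modular forms\\ of all weights, and paramodular forms of weight $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify the space of Siegel modular forms modulo $p$, of degree $n\geq2$, weight $k$ and any level prime to $p$, with an explicit space of functions on a definite quaternion unitary group. The only hypothesis is $p>2\max(k,2)+6n+1$. For every congruence subgroup and every weight, including the non-cohomological ones, this expresses the dimension in characteristic zero as the corank of an explicit linear system modulo almost any prime. We also prove that, if $p\geq5$ divides $N$ exactly once, the paramodular cusp forms of weight $2$ and level $N$ embed modulo $p$ into a Brandt module with trivial coefficients. Consequently a residually irreducible eigenform of weight $2$ is congruent, up to a cyclotomic twist, to a paramodular eigenform of weight $3$ and the same level.
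\end{abstract}

\tableofcontents

\section{Introduction}
This work concerns the dimension of the space $M_k(\Gamma)$ of scalar-valued Siegel modular forms of degree $n\geq2$ and weight $k$, where $\Gamma$ is an arbitrary congruence subgroup of $\Sp(2n,\Q)$. We are mainly interested in the weights $k\leq n$. The most important case is $n=k=2$, since Brumer and Kramer \cite{BK} conjecture that abelian surfaces over $\Q$ of conductor $N$ with endomorphism ring $\Z$ are accounted for by the paramodular space $S_2(K(N))$.

In large weight many dimension formulas are known; see \cite{IK}, \cite{Wa} and the tables in \cite{RSY}. For $k\leq n$ the archimedean representation is not in the discrete series, and neither the trace formula nor the Riemann--Roch theorem isolates $M_k(\Gamma)$. The known dimensions in weight $2$ come from the structure of particular graded rings, or from computations with Fourier expansions as in \cite{PY}. For instance, Roy, Schmidt and Yi \cite{RSY} determine $\dim M_k(\Gamma_0'(4))$ by counting automorphic representations, but the weights $2$ and $4$ require a separate argument of Poor and Yuen. There is a similar limitation for the transfer to definite groups. By \cite{vH} and \cite{DPRT}, paramodular forms of weight at least $3$ can be computed from definite lattices, and this underlies the tables in \cite{ALRTV}. As is pointed out in \cite{DPRT}, the method does not reach weight $2$.

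We show that this limitation disappears modulo $p$. Let $J$ be the unitary group in $n$ variables over the quaternion algebra ramified at $p$ and $\infty$. Following Serre \cite{Se}, Ghitza \cite{Gh} restricted Siegel modular forms to the superspecial points. This gives a map into a space $\cA_k$ of functions on $J(\Q)\backslash J(\A_f)$. He proved that the same Hecke eigensystems occur on both sides when all weights are taken together. Recently Maeda \cite{Ma} determined the kernel of the map for $k\leq p+1$. For fixed $k$ and large $p$ the target is much larger than the source, so a dimension formula requires a description of the image.

We prove that the image is cut out by a local condition at $p$. There is an explicit embedding $\iota\colon\SL(2,\Z_{p^2})\to J(\Q_p)$, and $\varphi\in\cA_k$ comes from a Siegel modular form modulo $p$ if and only if, for each $g$,
\begin{equation}\label{introcond}
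 \mat abcd\longmapsto\varphi\big(g\,\iota(\mat abcd)\big)\quad\text{is a homogeneous polynomial of degree $k(p-1)$ in $a,c$ mod $p$.}
\end{equation}
This is a finite system of linear equations; see \eqref{checks}. If $r_k$ is its rank, we get
\begin{equation}\label{introdim}
 \dim M_k(\Gamma)=\dim\cA_k-r_k
\end{equation}
for all but finitely many $p$. Condition \eqref{introcond} says that $\varphi$ extends along the rational curves of Moret-Bailly \cite{MB}. The proof extends it further, one dimension at a time, through the strata of the flag space of Ekedahl and van der Geer \cite{EG}. Each step is a vanishing theorem of Kawamata--Viehweg type.

For paramodular forms one can instead take $p$ to be a prime dividing the level. The moduli space then has finitely many singular points modulo $p$, and functions on this set are the definite counterparts of forms of weight $3$. We construct a vector field on the special fibre which turns cusp forms of weight $2$ into differential $2$-forms. An argument of Deligne--Illusie type then shows that a cusp form of weight $2$ is determined by its values at the singular points.

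Our main results are the following.
\begin{itemize}
 \item For $p>2\max(k,2)+6n+1$ and any level prime to $p$, Siegel modular forms of weight $k$ modulo $p$ are Hecke-equivariantly isomorphic to the solutions of \eqref{introcond} (Theorem~\ref{main}).
 \item Formula \eqref{introdim} holds for all $n\geq2$, $k\geq0$ and $\Gamma$. Its right hand side is an upper bound for every $p$ in the above range that is prime to the level (Corollary~\ref{dimformula}).
 \item If $p\geq5$ divides $N$ exactly once, then $S_2(K(N))$ embeds modulo $p$ into the Brandt module of level $N$. In particular, for primes $\ell\nmid N$,
 \[
  \det\big(x-\ell\,T(\ell)\mid S_2(K(N))\big)\quad\text{divides}\quad\det(x-B(\ell))\quad\text{in }\F_p[x],
 \]
 where $B(\ell)$ is the Brandt matrix used to compute forms of weight $3$ (Theorem~\ref{embedding}).
 \item For such $p$, a residually irreducible eigenform in $S_2(K(N))$ is congruent up to twist to an eigenform in $S_3(K(N))$ (Corollary~\ref{congruence}).
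\end{itemize}
Note that \eqref{introdim} is a rank formula rather than a generating series, and that we do not bound its exceptional primes. We also do not determine the image of the paramodular embedding.

In Sect.~\ref{extsec} we prove the extension theorem, for vector-valued forms as well. In Sect.~\ref{dimsec} we make the one-dimensional strata explicit and derive the dimension formula. Sect.~\ref{parasec}, which does not depend on the preceding two sections, treats paramodular forms.

\section*{Notation and preliminaries}
Throughout, $p\geq5$ is a prime, $\F$ is an algebraic closure of $\F_p$, and $W$ is its ring of Witt vectors. We write $\Z_{p^2}$ for the Witt ring of $\F_{p^2}$, and $\A_f^p$ for the finite adeles away from $p$. A superscript $(p)$ denotes pullback by Frobenius, and $\equiv$ between divisors or line bundles denotes equality in $\mathrm{Pic}\otimes\Q$.

\textbf{Siegel modular forms modulo $p$.}
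Let $n\geq2$, and fix compatible roots of unity of all orders prime to $p$. For $N\geq3$ prime to $p$, let $X_N$ be the moduli space over $\F$ of principally polarized abelian varieties of dimension $n$ with symplectic level $N$ structure. Let $\bar X_N$ be a smooth projective toroidal compactification whose boundary $D$ has simple normal crossings. We use the following facts from \cite[Ch.~IV--VI]{FC}; for the last one see also \cite{EG} and \cite[Sect.~6]{GK}.
\begin{itemize}
 \item The first de Rham cohomology extends to a symplectic bundle $H$ on $\bar X_N$, with a logarithmic connection $\nabla$ and a Lagrangian Hodge subbundle $\E$. The Kodaira--Spencer map $\mathrm{Sym}^2\E\to\Omega^1(\log D)$ is an isomorphism.
 \item With $\omega=\det\E$ we have $H^0(X_N,\omega^k)=H^0(\bar X_N,\omega^k)$. Some $\omega^m(-D')$ is ample, with $D'$ effective and supported on $D$.
 \item Verschiebung extends to a horizontal surjection $V\colon H\to\E^{(p)}$ with Lagrangian kernel.
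\end{itemize}
For a compact open subgroup $K$ of $\Sp(2n,\A_f^p)$, let $M_k(K;\F)$ be the space of $K$-invariants in $\bigcup_NH^0(X_N,\omega^k)$. For the principal congruence subgroup $K_N$ this is $H^0(X_N,\omega^k)$.

\textbf{Quaternionic modular forms.}
Let $\mathsf E$ be a supersingular elliptic curve over $\F$, with endomorphism ring $\OO$. Then $\OO_p=\Z_{p^2}\oplus\Z_{p^2}\Pi$, where $\Pi^2=p$, $\bar\Pi=-\Pi$ and $\Pi a=\bar a\Pi$ for $a\in\Z_{p^2}$. The action on $\Lie\mathsf E$ gives a homomorphism $\OO_p\to\F_{p^2}\subset\F$, which we write as $a\mapsto\tilde a$. Let $J$ be the isometry group of the hermitian form $\sum\bar x_iy_i$ on the right module $\OO^n$. A symplectic basis of the prime-to-$p$ Tate module of $\mathsf E^n$ identifies $J(\A_f^p)$ with $\Sp(2n,\A_f^p)$.

Choose a basis of $\OO_p^n$ whose first two vectors $u,v$ form a hyperbolic pair orthogonal to the other vectors. For $\gamma=\mat abcd\in\SL(2,\Z_{p^2})$, let $\iota(\gamma)\in J(\Q_p)$ fix the other vectors and act by
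\begin{equation}\label{iota}
 u\Pi\longmapsto u\Pi a+vc,\qquad v\longmapsto u\Pi b+vd.
\end{equation}

\begin{definition}\label{Pdef}
 Let $k\geq0$. We denote by $\cA_k(K)$ the finite-dimensional space of functions $\varphi\colon J(\Q)\backslash J(\A_f)/K\to\F$ with
 \[
  \varphi(gh)=\det(\tilde h)^k\varphi(g)\qquad\text{for all }h\in J(\Z_p).
 \]
 We denote by $\cP_k(K)$ the subspace of those $\varphi$ such that, for each $g\in J(\A_f)$, there is a homogeneous polynomial $P_g\in\F[x,y]$ of degree $k(p-1)$ with
 \[
  \varphi(g\,\iota(\gamma))=P_g(\tilde a,\tilde c)\qquad\text{for all }\gamma=\mat abcd\in\SL(2,\Z_{p^2}).
 \]
\end{definition}

An element $g\in J(\A_f)$ determines a hermitian lattice $\Lambda_g$ with completion $g\widehat\OO^n$, and hence a principally polarized abelian variety $A_g=\Lambda_g\otimes_\OO\mathsf E$ with level structure. This identifies $J(\Q)\backslash J(\A_f)/J(\Z_p)K_N$ with the set of superspecial points of $X_N$, compatibly with the action of $\Sp(2n,\A_f^p)$; see \cite{IKO}, \cite{Gh}. The component $g_p$ gives an isomorphism $\mathsf E^n[p^\infty]\cong A_g[p^\infty]$, which carries a fixed generator of $\omega$ at $\mathsf E^n$ to a generator $\varpi_g$ at $A_g$. For $f\in M_k(K;\F)$ we define $\varphi_f\in\cA_k(K)$ by
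\[
 f(A_g)=\varphi_f(g)\,\varpi_g^k.
\]

\textbf{A lemma on $\Q$-divisors.}
The argument in the next lemma goes back to Mumford \cite{Mu}. Its use with $\Q$-divisors is due to Hara \cite{Ha}.

\begin{lemma}\label{froblemma}
 Let $T$ be a smooth projective variety over $\F$ of dimension $d\geq2$, and let $\Delta$ be a simple normal crossing divisor. Let $\Theta$ be an ample $\Q$-divisor with integral coefficients outside $\Delta$. Suppose that $H^0(T,\Omega^1(\log\Delta)(-\lceil q\Theta\rceil))=0$ for $q=p,p^2,\ldots$. Then $H^i(T,\cO(-\lceil\Theta\rceil))=0$ for $i=0,1$.
\end{lemma}
\begin{proof}
The case $i=0$ follows from $\lceil\Theta\rceil\cdot\Theta^{d-1}>0$. For $q=1,p,p^2,\ldots$, the $p$-th power map and the derivative of rational functions give an exact sequence of abelian sheaves
\[
 0\longrightarrow\cO(-\lceil q\Theta\rceil)\longrightarrow\cO(-\lceil pq\Theta\rceil)\longrightarrow\Omega^1(\log\Delta)(-\lceil pq\Theta\rceil).
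\]
The last map is well defined because the coefficients of $pq\Theta$ outside $\Delta$ are divisible by $p$. By hypothesis, the first map is injective on $H^1$. On the other hand, the divisors $\lceil q\Theta\rceil$ differ from multiples of a fixed ample divisor by elements of a finite set. Hence $H^1(T,\cO(-\lceil q\Theta\rceil))=0$ for large $q$, by Serre duality and Serre vanishing.
\end{proof}

\section{Extension from one-dimensional strata}\label{extsec}
In this section we show that modular forms of small weight are the same as compatible sections on the one-dimensional strata of the flag space. We fix $N$ and assume $p>6n+5$.

\subsection{Preliminaries on flags}
By a \emph{flag} in $H$ we mean a complete chain of subbundles $0=G_0\subset\cdots\subset G_{2n}=H$ with $G_{2n-j}=G_j^\perp$. For $\lambda\in\Z^n$ put
\[
 L_\lambda(G)=\bigotimes_{i=1}^n(G_{n+1-i}/G_{n-i})^{\lambda_i}.
\]
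Let $e_1,\ldots,e_n$ be the standard basis of $\Z^n$. We take as simple roots and coroots
\[
 \alpha_0=-2e_1,\quad\alpha_0^\vee=-e_1,\qquad\alpha_i=\alpha_i^\vee=e_i-e_{i+1}\quad(1\leq i<n).
\]
The simple reflection $s_i$ corresponds to changing $G_{n\pm i}$. Suppose that $G$ and $G'$ agree in all other ranks, and that they coincide exactly along a Cartier divisor $Z$. Then they are given by two lines in a bundle of rank $2$, and the map from one line to the quotient by the other has divisor $Z$. Therefore
\begin{equation}\label{change}
 L_\lambda(G)\cong L_{s_i\lambda}(G')\big(\langle\lambda,\alpha_i^\vee\rangle Z\big).
\end{equation}

Let $\cF\to\bar X_N$ be the bundle of flags $E$ with $E_n=\E$. We write $L_\lambda=L_\lambda(E)$, and denote all pullbacks of the boundary by $D$. Thus $L_{(k,\ldots,k)}=\omega^k$. In general, $H^0(\cF,L_\lambda)$ is the space of vector-valued modular forms of weight $\lambda$. The \emph{conjugate flag} $C$ on $\cF$ is defined by
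\[
 C_{n+i}=V^{-1}(E_i^{(p)}),\qquad C_{n-i}=C_{n+i}^\perp\qquad(0\leq i\leq n).
\]
It is horizontal for $\nabla$, and it satisfies
\begin{equation}\label{zip}
 L_\lambda(C)\cong L_{p\lambda^*},\qquad\text{where }\lambda^*=(-\lambda_n,\ldots,-\lambda_1).
\end{equation}

For $w$ in the Weyl group, let $\cF_w\subset\cF$ be the closed subscheme where the position of $E$ relative to $C$ is at most $w$. These are the closed strata of \cite{EG}. We resolve them in the manner of \cite[Sect.~9]{DL}. Fix a reduced expression $w=s_{i_1}\cdots s_{i_d}$. Let $P\to\cF$ be the tower of $\PP^1$-bundles parametrizing sequences of flags $C=G^0,G^1,\ldots,G^d$, where $G^{j-1}$ and $G^j$ agree outside the ranks $n\pm i_j$. Let $\partial_j$ be the divisor $G^{j-1}=G^j$, and put $\partial=\sum\partial_j$. Finally, let $T\subset P$ be the subscheme $G^d=E$.

\begin{lemma}\label{BSlemma}
 With the above notation, the following hold.
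 \begin{enumerate}
  \item $T$ is smooth and projective of pure dimension $d$, and $\partial+D$ is a simple normal crossing divisor on it. The bundle $\Omega^1_T(\log(\partial+D))$ has a filtration with quotients
  \[
   \mathcal N_j=L_{-\alpha_{i_j}}(G^j)(\partial_j),\qquad1\leq j\leq d.
  \]
  \item $\cF_w$ is normal, and the projection $\pi\colon T\to\cF_w$ satisfies $\pi_*\cO_T=\cO_{\cF_w}$. It maps $T\setminus\partial$ isomorphically onto the locus of relative position $w$, and maps $\partial$ onto the complement.
 \end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathsf B$ be a Borel subgroup of $\Sp(2n)$, and let $\mathcal T\to\cF$ be the $\mathsf B$-torsor of symplectic bases adapted to $C$. Since $C$ is horizontal, $\nabla$ induces a logarithmic connection on $\mathcal T$. The flag $E$ defines a map $e$ from $\mathcal T$ to the flag variety $\mathrm{Fl}$ of $\Sp(2n)$. On horizontal vectors its derivative is an isomorphism
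\begin{equation}\label{KSflag}
 T_\cF(-\log D)\stackrel{\sim}{\longrightarrow}e^*T_{\mathrm{Fl}}.
\end{equation}
Indeed, it is the identity along the fibres of $\cF\to\bar X_N$, and the dual of the Kodaira--Spencer map on the quotient. Hence $e$ is smooth, and it remains smooth on each stratum of $D$.

Let $\mathrm{BS}\to\mathrm{Fl}$ be the Bott--Samelson resolution of the Schubert variety of $w$. Then $P=(\mathcal T\times\mathrm{BS})/\mathsf B$ and $T=(\mathcal T\times_{\mathrm{Fl}}\mathrm{BS})/\mathsf B$. Schubert varieties are normal \cite[Thm.~3.2.2]{BrK}, so ii) and the first sentence of i) follow by smooth base change.

The connection splits the logarithmic tangent bundle of $P$ as $T_\cF(-\log D)\oplus T_{P/\cF}(-\log\partial)$. By \eqref{KSflag}, the first summand maps isomorphically to the normal bundle of $T$. Thus $T_T(-\log(\partial+D))$ is isomorphic to the restriction of the second summand. The tower of $\PP^1$-bundles gives the filtration.
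\end{proof}

\subsection{Line bundles on the strata}
Put $|\lambda|=\max|\lambda_i|$, and let $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$. These roots are positive. The next lemma is a quantitative form of the Pieri formula of \cite{EG}; compare also the Hasse invariants of \cite{GK}.

\begin{lemma}\label{pieri}
 On $T$ we have $L_\lambda\equiv\sum_jc_j(\lambda)\partial_j$, where the $c_j$ are rational linear forms with
 \begin{equation}\label{cbounds}
  |c_j(\lambda)|\leq\frac{2|\lambda|}{p-1},\qquad\big|p\,c_j(\lambda)-\langle\lambda^*,\beta_j^\vee\rangle\big|\leq\frac{2|\lambda|}{p-1}.
 \end{equation}
\end{lemma}
\begin{proof}
Applying \eqref{change} $d$ times gives $L_\chi(C)\cong L_{w^{-1}\chi}(\sum\langle\chi,\beta_j^\vee\rangle\partial_j)$. By \eqref{zip},
\begin{equation}\label{pierieq}
 L_{p\chi^*-w^{-1}\chi}\equiv\sum_j\langle\chi,\beta_j^\vee\rangle\partial_j.
\end{equation}
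Both $*$ and $w$ preserve $|\cdot|$. Hence the equation $p\chi^*-w^{-1}\chi=\lambda$ has a unique solution $\chi\in\Q^n$, and $|p\chi-\lambda^*|=|\chi|\leq|\lambda|/(p-1)$. Put $c_j(\lambda)=\langle\chi,\beta_j^\vee\rangle$, and note that $|\langle x,\beta^\vee\rangle|\leq2|x|$ for every coroot.
\end{proof}

Let $\nu=(3n,3n-3,\ldots,3)$. Then $\langle\nu^*,\alpha_i^\vee\rangle=3$ for all $i$, so that
\begin{equation}\label{nubound}
 p\,c_j(\nu)\geq3-\frac{6n}{p-1}\geq2+\frac4{p-1}.
\end{equation}
The idea of deducing positivity on the flag space from such inequalities is due to Brunebarbe, Goldring, Koskivirta and Stroh; see \cite{Al}.

\begin{lemma}\label{amplelemma}
 The bundle $L_\nu$ is nef on $\cF$. On $T$ there is an ample $\Q$-divisor $R=\sum r_j\partial_j-D''$, with $D''$ effective and supported on $D$. In particular, if $d\geq1$, then every component of $T$ meets $\partial$.
\end{lemma}
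\begin{proof}
An irreducible curve in $\cF$ with generic relative position $w$ lifts to a curve in $T$ not contained in $\partial$. Since all $c_j(\nu)$ are positive, $L_\nu$ has non-negative degree on it.

The bundle $L_\nu$ is relatively ample for $\cF\to\bar X_N$, and $\partial_j$ is relatively ample for the $j$-th step of the tower $P$. So some positive combination of $\omega^m(-D')$, $L_\nu$ and the $\partial_j$ is ample on $P$. Restrict it to $T$ and apply Lemma~\ref{pieri} to $\omega$ and $L_\nu$. The last assertion holds because $-D''$ cannot be ample.
\end{proof}

\subsection{The extension theorem}
We now fix a weight $\lambda$ with
\begin{equation}\label{range}
 \lambda_1\geq\cdots\geq\lambda_n\geq0,\qquad p>2\max(\lambda_1,2)+6n+1.
\end{equation}

\begin{proposition}\label{vanishing}
 If $d\geq2$, then the restriction $H^0(T,L_\lambda)\to H^0(\partial,L_\lambda)$ is bijective.
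\end{proposition}
\begin{proof}
We work on one component of $T$. By \eqref{range} we have $2|\lambda+\nu|<p-1$. Also $\langle(\lambda+\nu)^*,\beta_j^\vee\rangle\geq3$, because $\lambda^*$ is dominant. Hence \eqref{cbounds} gives
\[
 0<c_j(\lambda+\nu)<1.
\]
Choose a divisor $\Lambda$ with $\cO(\Lambda)\cong L_\lambda$. For a small rational $\epsilon>0$ put
\[
 \Theta=\sum_jc_j(\lambda+\nu)\partial_j-\Lambda+\epsilon R.
\]
Then $\Theta\equiv L_\nu+\epsilon R$ is ample, and $\lceil\Theta\rceil=\partial-\Lambda$. It suffices to verify the hypothesis of Lemma~\ref{froblemma} for $\Delta=\partial+D$, since that lemma then gives $H^i(T,L_\lambda(-\partial))=0$ for $i=0,1$.

Use \eqref{change} to pass from $G^j$ to $G^d=E$. We find $\mathcal N_j\cong L_\gamma(\partial_j+\sum_{i>j}a_i\partial_i)$, where $\gamma$ is a root and each $a_i$ is the pairing of a root with a coroot. Thus $|\gamma|\leq2$ and $a_i\leq2$. By \eqref{cbounds}, $\mathcal N_j$ is equivalent to a combination of the $\partial_i$ with coefficients at most $2+4/(p-1)$. By \eqref{nubound}, the class $pL_\nu-\mathcal N_j$ is therefore effective. Since $L_\nu$ is nef, we obtain for all $q\geq p$
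\[
 (\mathcal N_j-\lceil q\Theta\rceil)\cdot R^{d-1}\leq(\mathcal N_j-qL_\nu)\cdot R^{d-1}-q\epsilon R^d<0.
\]
So $\mathcal N_j(-\lceil q\Theta\rceil)$ has no non-zero sections. By Lemma~\ref{BSlemma}~i), this is the required hypothesis.
\end{proof}

Let $\mathcal S_d$ be the space of families $(f_w)$, indexed by the $w$ of length at most $d$, where $f_w\in H^0(\cF_w,L_\lambda)$ and $f_w$, $f_{w'}$ have the same value at every point of $\cF_w\cap\cF_{w'}$.

\begin{theorem}\label{extension}
 If \eqref{range} holds, then the restriction $H^0(\cF,L_\lambda)\to\mathcal S_1$ is bijective.
\end{theorem}
\begin{proof}
The stratum of the longest element is $\cF$, so $\mathcal S_{n^2}=H^0(\cF,L_\lambda)$. We show that $\mathcal S_d\to\mathcal S_{d-1}$ is bijective for $d\geq2$.

Take an element of $\mathcal S_{d-1}$ and a $w$ of length $d$. Each component of $\partial_j$ is smooth and maps into some $\cF_{w'}$ with $w'$ of smaller length. By pullback we get a section of $L_\lambda$ on each $\partial_j$. These sections agree pointwise on the pairwise intersections, which are reduced. Since $\partial$ has simple normal crossings, they glue to a section on $\partial$. This section extends uniquely to $T$ by Proposition~\ref{vanishing}. By Lemma~\ref{BSlemma}~ii), it descends to the unique section $f_w$ on $\cF_w$ which is compatible with the given family. Two different strata of length $d$ meet only in strata of smaller length, so the new sections are compatible with each other.
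\end{proof}

\section{Global dimensions}\label{dimsec}
We now identify $\mathcal S_1$, in scalar weight, with the space in Definition~\ref{Pdef}. We continue to assume $p>6n+5$.

\subsection{Moret-Bailly lines}
Let $L=\OO_p^n$, and let $L^-\subset L$ be the lattice obtained by replacing the basis vector $u$ with $u\Pi$. It is stable under $\iota(\SL(2,\Z_{p^2}))$. For $g\in J(\A_f)$, the lattice $g_pL^-$ defines an isogeny $A_g^-\to A_g$ of degree $p$. The induced polarization of $A_g^-$ has kernel $\alpha_p\times\alpha_p$, and the Lie algebra of this kernel has the basis $u\Pi,v$. Each $t\in\PP^1$ determines a subgroup $\alpha_t$ of order $p$, and the quotients $A_g^-/\alpha_t$ form a principally polarized family \cite{MB}. We obtain a morphism
\[
 m_g\colon\PP^1\longrightarrow X_N,\qquad\text{with }m_g(\tilde a:\tilde c)=A_{g\iota(\gamma)}\text{ for }\gamma=\mat abcd,
\]
by \eqref{iota}. The associated family of $p$-divisible groups does not depend on $g$.

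\begin{lemma}\label{lines}
 The strata of dimension at most one have the following description.
 \begin{enumerate}
  \item $\cF_\id$ maps onto the set of superspecial points, and $\cF_{s_i}$ maps into this set for $i\geq1$.
  \item Each component $Z$ of $\cF_{s_0}$ is isomorphic to $\PP^1$, in such a way that $Z\to\bar X_N$ is some $m_g$ and $Z\cap\cF_\id=\PP^1(\F_{p^2})$.
  \item For each $g$ there is an isomorphism $m_g^*\omega\cong\cO(p-1)$ under which a homogeneous polynomial $Q$ of degree $k(p-1)$ has the value $Q(\tilde a,\tilde c)\,\varpi_{g\iota(\gamma)}^k$ at $(\tilde a:\tilde c)$.
 \end{enumerate}
\end{lemma}
\begin{proof}
i) The relative position lies in $\langle s_1,\ldots,s_{n-1}\rangle$ if and only if $\E=\ker V$. This never happens on the boundary, because $V$ is non-zero on the toric part. In the interior it characterizes the superspecial points. Over a given superspecial point, choose a flag whose relative position $w$ has minimal length. The corresponding component of $T$ lies over the same point, so by minimality it does not meet $\partial$. Lemma~\ref{amplelemma} gives $w=\id$.

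ii) By Lemma~\ref{amplelemma}, $Z$ contains a point with $E=C$, lying over some $A_g$. Let $\sM$ be the contravariant Dieudonn\'e module of $A_g$, let $\sM_j\subset\sM$ be the preimage of $E_j$, and extend this chain by $\sM_{j+2n}=p^{-1}\sM_j$. The equality $E=C$ says that $V\sM_{n+j}=\sM_j$ for $0\leq j\leq n$. By self-duality the same holds for $F$. Hence
\[
 F\sM_j=V\sM_j=\sM_{j-n}\qquad\text{for all }j.
\]
Thus $\sM_{2n+1}$ is superspecial. Its dual is $\sM_{2n-1}$, and $\sM_{2n+1}/\sM_{2n-1}$ is killed by $F$ and $V$, because $n\geq2$. So $\sM_{2n+1}$ corresponds to a sublattice $L'\subset L$ of colength one whose dual satisfies $L'^\vee\Pi\subset L'$. This means that $L'/L\Pi$ is the orthogonal complement of an isotropic line in the hermitian space $L/L\Pi$. By Witt's theorem and Hensel's lemma, $J(\Z_p)$ is transitive on such lattices. Changing $g$, we may assume that $\sM_{2n+1}$ is the module of $A_g^-$.

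The module $\sM(t)$ of $m_g(t)$ lies between $\sM_{2n-1}$ and $\sM_{2n+1}$. Replace $\sM_0,\sM_n,\sM_{2n}$ by $p\sM(t),V\sM(t),\sM(t)$, and keep the other $\sM_j$. The resulting flag has $E_j=C_j$ for $j\neq n$. It varies algebraically with $t$: for $1\leq j<n$, the space $E_j$ is the preimage of $\sM_j/\sM_1$ under the pullback of differentials $\E\to\sM_{n+1}/\sM_1$, which has constant rank. So $m_g$ lifts to a map $\PP^1\to Z$.

On this $\PP^1$, the bundle $L_{e_1}=V\sM(t)/\sM_{n-1}$ is the annihilator of $\Lie\alpha_t$ in the dual of $\Lie(\alpha_p\times\alpha_p)$. It is therefore $\cO(-1)$. In particular $\PP^1\to Z$ is surjective, and $Z$ does not meet $D$. By Lemma~\ref{BSlemma} the tangent bundle of $Z$ is $L_{-2e_1}$, which pulls back to $\cO(2)$. Hence $\PP^1\to Z$ has degree one and is an isomorphism.

By \eqref{zip} we have $L_{e_n}=L_{e_n}(C)\cong L_{e_1}^{-p}=\cO(p)$. Taking $\chi=-e_1$ in \eqref{pierieq} shows that $Z\cap\cF_\id$ has $p^2+1$ points. The points of $\PP^1(\F_{p^2})$ are superspecial, so they account for all of these.

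iii) The bundles $L_{e_2},\ldots,L_{e_{n-1}}$ are constant on $Z$, so $\omega$ has degree $p-1$. This depends only on the $p$-divisible groups, so it holds for every $g$. The group $\SL(2,\Z_{p^2})$ acts on $A_g^-[p^\infty]$, and hence on $m_g^*\omega$, compatibly with its standard action on $\PP^1$. Since the group is perfect, any isomorphism $m_g^*\omega\cong\cO(p-1)$ is equivariant. Scale it so that the assertion holds for $\gamma=1$. As $\gamma$ carries $\varpi_g$ to $\varpi_{g\iota(\gamma)}$ and $(1,0)$ to $(\tilde a,\tilde c)$, the assertion follows for all $\gamma$.
\end{proof}

\subsection{The dimension formula}

\begin{theorem}\label{main}
 Let $n\geq2$, $k\geq0$ and $p>2\max(k,2)+6n+1$. For every compact open subgroup $K$ of $\Sp(2n,\A_f^p)$, the map $f\mapsto\varphi_f$ is an isomorphism
 \[
  M_k(K;\F)\stackrel{\sim}{\longrightarrow}\cP_k(K),
 \]
 compatible with the Hecke operators of $\Sp(2n,\A_f^p)$.
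\end{theorem}
\begin{proof}
The map is equivariant, so we may assume $K=K_N$. By Lemma~\ref{lines}~iii) it takes values in $\cP_k(K)$.

Suppose that $\varphi_f=0$. Then $f$ vanishes on $\cF_\id$ and on $\cF_{s_i}$ for $i\geq1$. On each component of $\cF_{s_0}$ it has $p^2+1>k(p-1)$ zeros, so it vanishes there as well. Theorem~\ref{extension} gives $f=0$.

Now let $\varphi\in\cP_k(K)$. The elements $\varphi(g)\varpi_g^k$ define a section of $\omega^k$ on the superspecial locus. Pull it back to $\cF_\id$ and to the $\cF_{s_i}$ with $i\geq1$. On a component of $\cF_{s_0}$ parametrized by $m_g$, take the section given by $P_g$. Distinct one-dimensional strata meet only in $\cF_\id$, so by Lemma~\ref{lines} these sections form an element of $\mathcal S_1$. By Theorem~\ref{extension} it extends to some $f\in H^0(\cF,\omega^k)=M_k(K;\F)$. Since $\cF_\id$ maps onto the superspecial locus, $\varphi_f=\varphi$.
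\end{proof}

\emph{Remark:} The injectivity also follows from \cite{Ma}, in a wider range of weights. For $k=0$, the surjectivity amounts to Oort's theorem \cite{Oo} that the union of the Moret-Bailly lines is connected.

\medskip
The equations for $\cP_k(K)$ are easy to write down. If $p\mid c$, then $\iota(\gamma)$ lies in $J(\Z_p)$ and its reduction has determinant $\tilde a^{p-1}$. So for every $\varphi\in\cA_k(K)$, the value $\varphi(g\iota(\gamma))$ is a homogeneous function of $(\tilde a,\tilde c)$ of degree $k(p-1)$. For $t\in\PP^1(\F_{p^2})$ choose $\gamma_t\in\SL(2,\Z_{p^2})$ whose first column reduces to a representative $(a_t,c_t)$ of $t$. Put $e=(p-1)(p+1-k)$. Then $\varphi\in\cP_k(K)$ if and only if
\begin{equation}\label{checks}
 \sum_{t\in\PP^1(\F_{p^2})}a_t^i\,c_t^{\,e-i}\,\varphi(g\,\iota(\gamma_t))=0\qquad\text{for all }g\in J(\A_f)\text{ and }0\leq i\leq e.
\end{equation}
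Indeed, a homogeneous polynomial of degree $p^2-1$ has sum zero over $\PP^1(\F_{p^2})$, so the equations are necessary. They are sufficient because, for fixed $g$, they impose $e+1$ independent conditions on $p^2+1$ values, which leaves dimension $k(p-1)+1$. All $\varphi$ are invariant under one open subgroup, so only finitely many distinct equations occur. Let $r_k(K)$ be their rank on $\cA_k(K)$.

We say that a congruence subgroup $\Gamma\subset\Sp(2n,\Q)$ has \emph{level prime to $p$} if its closure in $\Sp(2n,\A_f)$ has the form $\Sp(2n,\Z_p)\times K_\Gamma$. This holds for almost all $p$.

\begin{corollary}\label{dimformula}
 Let $n\geq2$ and $k\geq0$, and let $\Gamma\subset\Sp(2n,\Q)$ be a congruence subgroup. For every $p>2\max(k,2)+6n+1$ prime to the level,
 \[
  \dim M_k(\Gamma)\leq\dim\cA_k(K_\Gamma)-r_k(K_\Gamma).
 \]
 Equality holds for all but finitely many $p$.
\end{corollary}
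\begin{proof}
By Theorem~\ref{main}, the right hand side is $\dim M_k(K_\Gamma;\F)$. The $K_\Gamma$-invariant forms over $W$ are a free module of rank $\dim M_k(\Gamma)$. This module is saturated in the module of all forms over $W$, so its reduction embeds in $M_k(K_\Gamma;\F)$. This proves the inequality.

Choose $N\geq3$ with $\Gamma(N)\subset\Gamma$, and coset representatives $\gamma_1,\ldots,\gamma_m$. For a suitable multiple $N'$ of $N$, the space $M_k(\Gamma)$ is the kernel of the map $f\mapsto(f|\gamma_i-f)_i$ from forms of level $N$ to $m$-tuples of forms of level $N'$. The same is true of $M_k(K_\Gamma;\F)$ for almost all $p$. This map is defined over $\Z[1/N',\zeta_{N'}]$. By the Koecher principle, its source and target are spaces of sections of coherent sheaves on proper schemes. Hence they, and the kernel, commute with reduction at almost all primes.
\end{proof}

\section{Paramodular forms of weight $2$}\label{parasec}
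In this section $n=2$, and $p\geq5$ divides the paramodular level. We first prove a general result on $2$-forms, and then apply it to the moduli space.

\subsection{Differential forms on nodal threefolds}
Let $Z$ be a local complete intersection over $\F$, with cotangent complex $\mathbb L$ and derived de Rham complex $\dR$. The Hodge filtration $\Fil^i$ on $\dR$ has quotients $\wedge^i\mathbb L[-i]$. The increasing conjugate filtration has the same quotients up to a Frobenius twist, and on the smooth locus it is the canonical filtration $\tau_{\leq i}\Omega^\bullet$. We use the following extension of the theorem of Deligne and Illusie \cite{DI}: a flat lift of $Z$ to $W/p^2$ splits the conjugate filtration in degrees less than $p$. See \cite[Sect.~4]{Il} or \cite[Sect.~1.3]{KP}. The depth estimate in the next proof is of the kind used by Bhatt and Illusie in \cite[Sect.~5]{Il}.

\begin{proposition}\label{closed}
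 Let $Z$ be a proper threefold over $\F$ which has a flat lift to $W$, and whose only singularities are ordinary double points. Let $j\colon Z^\circ\to Z$ be the smooth locus.
 \begin{enumerate}
  \item $\Omega^2_Z$ is a subsheaf of $j_*\Omega^2_{Z^\circ}$. At a singular point $x$ the quotient is killed by $\m_x$.
  \item Every $\eta\in H^0(Z,\Omega^2_Z)$ satisfies $d\eta=0$ on $Z^\circ$.
 \end{enumerate}
\end{proposition}
\begin{proof}
Locally $\wedge^i\mathbb L$ is a complex of free modules in degrees $[-i,0]$, and $\cO_{Z,x}$ has depth $3$. Hence
\begin{equation}\label{depth}
 H^m_x(\wedge^i\mathbb L[-i])=0\qquad\text{for }m\leq2.
\end{equation}
For $i=2$ this shows that $\wedge^2\mathbb L=\Omega^2_Z$, and that this sheaf has no sections supported at $x$. Near $x$ we thus have a resolution $0\to\cO\to\cO^4\to\wedge^2\cO^4\to\Omega^2_Z\to0$. Its first map is given by the partial derivatives of a local equation, and these generate $\m_x$. The quotient in i) is $H^1_x(\Omega^2_Z)=\ker(H^3_x(\cO)\to H^3_x(\cO)^4)$, so it is killed by $\m_x$.

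For ii), let $\mathcal K\to\dR$ be the step of index $2$ in the conjugate filtration, and put $b=\sum_{i=0}^2\dim H^{2-i}(Z,\wedge^i\mathbb L)$. The splitting gives $\dim H^2(Z,\mathcal K)=b$, and the Hodge filtration gives $\dim H^2(Z,\dR/\Fil^3)\leq b$. In the sequence
\[
 H^2(Z,\mathcal K)\longrightarrow H^2(Z^\circ,\tau_{\leq2}\Omega^\bullet)=H^2(Z^\circ,\Omega^\bullet)\longrightarrow H^2(Z^\circ,\Omega^\bullet/\Fil^3),
\]
the first map is injective by \eqref{depth}. The second is injective because $\Fil^3=\Omega^3[-3]$ on $Z^\circ$. The composite factors through $H^2(Z,\dR/\Fil^3)$. Therefore $H^2(Z,\mathcal K)\to H^2(Z,\dR/\Fil^3)$ is injective, and hence bijective.

It follows that the class of $\eta$ in $H^2(Z^\circ,\Omega^\bullet/\Fil^3)$ lifts to $H^2(Z^\circ,\Omega^\bullet)$. The obstruction to such a lift is $d\eta\in H^0(Z^\circ,\Omega^3)$.
\end{proof}

\subsection{The paramodular threefold modulo $p$}
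Let $M\geq3$ be prime to $p$. Let $\cY$ be the moduli scheme over $W$ of abelian surfaces $A$ with a polarization $\theta$ of degree $p^2$ and a symplectic level $M$ structure, and let $Y$ be its special fibre. We write $\E\subset H$ and $\E'\subset H'$ for the Hodge filtrations of $A$ and of its dual. Then $H'=H^\vee$, $\E'=\E^\perp$, and $\theta^*\colon H'\to H$ is alternating. As before, $\omega=\det\E$. We recall the following facts.
\begin{itemize}
 \item $\cY$ is flat of relative dimension $3$, and smooth outside the finite set $\Sigma$ where $\ker\theta\cong\alpha_p\times\alpha_p$. On $Y$ the ordinary locus is dense and $\theta^*$ has rank $2$. The completed local ring at $x\in\Sigma$ is $W[[x_{11},x_{12},x_{21},x_{22}]]/(\det(x_{ij})+p)$. Over this ring $H$ has a basis $u_1,u_2,v_1,v_2$ such that
 \begin{equation}\label{localmodel}
  \theta^*\text{ is contraction with }u_1\wedge u_2+p\,v_1\wedge v_2,\qquad\E\text{ has the basis }a_i=u_i+\textstyle\sum_jx_{ij}v_j.
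 \end{equation}
 See \cite{dJ}, \cite{Yu2}.
 \item Each irreducible component of the supersingular locus $S\subset Y$ is isomorphic to $\PP^1$; see \cite[Thm.~4.7]{Yu1}.
 \item There is a proper flat toroidal compactification $\bar\cY$, over which $A$, its dual and $\theta$ extend to semi-abelian schemes and an isogeny. A power of $\omega$ defines the map to the minimal compactification. This map is an isomorphism on $\cY$, and the image of the boundary $D$ has relative dimension one. See \cite{MP}.
\end{itemize}
We choose a smooth cone decomposition. By \cite[Cor.~2.4]{LS}, near a boundary point $\bar\cY$ is \'etale locally the product of a smooth toric variety of positive dimension with another scheme, and $\cY$ corresponds to the open torus. Since $\Sigma$ is finite, the other factor is smooth. So $\bar\cY$ is smooth along $D$, and its special fibre $\bar Y$ satisfies the hypotheses of Proposition~\ref{closed}.

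The Kodaira--Spencer map $\kappa(a\otimes b)=\langle\nabla a,b\rangle$ identifies $\Omega^1_{\cY/W}$ with
\[
 \mathcal Q=(\E\otimes\E')\big/\langle\theta^*b\otimes b'-\theta^*b'\otimes b\rangle.
\]
On the ordinary locus $\ker\theta$ is an extension of an \'etale group of order $p$ by a multiplicative one. Hence $\det\theta^*\colon\det\E'\to\omega$ is $p$ times an isomorphism. At the points of $\bar Y\setminus\Sigma$ we have $p\notin\m^2$ in the local ring of $\bar\cY$, so $\theta^*\colon\E'\to\E$ has rank exactly one there. Thus $\mathcal Q$ is locally free on $\bar\cY\setminus\Sigma$, with determinant $\omega^3$. The isomorphism $\mathcal Q\cong\Omega^1(\log D)$ holds on $\cY$ and in characteristic zero, hence outside codimension two, hence everywhere. In particular
\begin{equation}\label{canonical}
 \Omega^3\cong\omega^3(-D)\qquad\text{on }\bar Y\setminus\Sigma.
\end{equation}

The key observation is that on the special fibre there is a map
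\begin{equation}\label{xi}
 \xi\colon\Omega^1_{\bar Y}(\log D)\longrightarrow\omega,\qquad\kappa(a\otimes b)\longmapsto a\wedge\theta^*b.
\end{equation}
Indeed, the relation defining $\mathcal Q$ is sent to $2\,\theta^*b\wedge\theta^*b'$, which is divisible by $p$. We regard $\xi$ as a vector field with values in $\omega$.

\begin{lemma}\label{euler}
 At $x\in\Sigma$ we have $\xi(dx_{ij})=-x_{ij}\,a_1\wedge a_2$ modulo $\m_x^2$.
\end{lemma}
\begin{proof}
In terms of the dual basis, $\E'$ is spanned by the $b_j=v_j^*-\sum_ix_{ij}u_i^*$. By \eqref{localmodel} we have $\theta^*b_j=x_{2j}a_1-x_{1j}a_2$. Hence $\xi(\kappa(a_i\otimes b_j))=-x_{ij}\,a_1\wedge a_2$, and $\xi$ takes values in $\m_x\omega$. On $Y$ the span of $u_1,u_2$ is the image of $\theta^*$, so it is horizontal. It follows that $\kappa(a_i\otimes b_j)-dx_{ij}\in\m_x\Omega^1$.
\end{proof}

\begin{lemma}\label{hasse}
 On $Y\setminus\Sigma$, the divisor of the Hasse invariant is a sum $Z_1+Z_2$ of two smooth divisors, which meet transversally along $S$. On each $Z_i$ there is a section of $\omega^{p^2-1}$ with divisor $(p+1)S$. The map $\xi$ induces an isomorphism $\Omega^1_S\cong\omega|_S$ on $S\setminus\Sigma$.
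\end{lemma}
\begin{proof}
Put $H_1=\theta^*H'$ and $H_2=H/H_1$. These bundles have rank $2$ and carry connections. Their determinants are trivial, because $\theta^*$ trivializes $\det H_1$ and $\det\E'\cong\det\E$. Let $\omega_1=\theta^*\E'$ and $\omega_2=\E/\omega_1$. At no point outside $\Sigma$ is $\E=H_1$, since this would force $\E'=\ker\theta^*$. So $\omega_i$ is a line subbundle of $H_i$.

Verschiebung commutes with $\theta^*$, so it induces horizontal surjections $H_i\to\omega_i^{(p)}$. Their restrictions to $\omega_i$ are sections $h_i$ of $\omega_i^{p-1}$. The Hasse invariant is $h_1h_2$. The common zeros of $h_1$ and $h_2$ are the points of $p$-rank zero, which form $S$. Let $Z_i$ be the zero scheme of $h_i$.

At a given point, choose bases $a_1,a_2$ of $\E$ and $b_1,b_2$ of $\E'$ with $\theta^*b_1=a_1$ and $\theta^*b_2=0$. The cotangent space then has the basis
\[
 \kappa(a_1\otimes b_1),\qquad\kappa(a_2\otimes b_2),\qquad\kappa(a_2\otimes b_1).
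\]
The map $\xi$ kills the first two vectors but not the third. The functional $b_i$ generates the dual of $H_i/\omega_i$. Hence at a zero of $h_i$, the differential $dh_i=V(\nabla a_i)$ is a non-zero multiple of $\kappa(a_i\otimes b_i)$. This proves the first and the last assertion.

On $Z_1$ we have $\omega_1^{-1}\cong H_1/\omega_1\cong\omega_1^p$, so $\omega_1^{p+1}$ is trivial. Therefore $h_2^{p+1}$ is a section of $\omega^{p^2-1}$ on $Z_1$. The same argument applies to $Z_2$.
\end{proof}

\subsection{Values at the singular points}

\begin{proposition}\label{injective}
 If $f\in H^0(\bar Y,\omega^2(-D))$ vanishes at every point of $\Sigma$, then $f=0$.
\end{proposition}
\begin{proof}
By \eqref{canonical}, we may view $f$ as a $3$-form with values in $\omega^{-1}$. Contracting it with $\xi$ gives a regular $2$-form $\eta$ on $\bar Y\setminus\Sigma$. Since $f$ vanishes on $\Sigma$, Proposition~\ref{closed}~i) shows that $\eta\in H^0(\bar Y,\Omega^2)$. Hence $d\eta=0$ by Proposition~\ref{closed}~ii).

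We claim that $f\in\m_x^2$ for each $x\in\Sigma$. Trivialize $\omega$ by $a_1\wedge a_2$, and let $\sigma$ be the corresponding $3$-form. It is a unit times $dx_{12}\,dx_{21}\,dx_{22}/x_{22}$, which is homogeneous of degree $2$. By Cartan's formula, $d\eta$ is the Lie derivative of $f\sigma$ along $\xi$. If $f_1$ is the linear term of $f$, then Lemma~\ref{euler} gives
\[
 0=d\eta=-3f_1\sigma\qquad\text{modulo }\m_x^2\sigma.
\]
Since $p\geq5$, the claim follows.

Let $C\cong\PP^1$ be a component of $S$, and let $r=|C\cap\Sigma|$. By Lemmas~\ref{euler} and~\ref{hasse}, $\xi$ restricts to a section of $T_C\otimes\omega$ whose divisor is the reduced set $C\cap\Sigma$. So $\omega|_C$ has degree $r-2$. Now $f|_C$ is a section of a line bundle of degree $2r-4$ with at least $2r$ zeros. Hence $f$ vanishes on $S$.

Next let $Z$ be the normalization of the closure in $\bar Y$ of a component of $Z_i$. The bundle $\omega$ is nef and big on $Z$. At a boundary point of $Z$ the Hasse invariant vanishes, so the semi-abelian surface is an extension of a supersingular elliptic curve by a torus. Hence $\omega$ has degree zero on all boundary curves of $Z$. If $S_Z$ is the reduced divisor of $Z$ above $S$, then Lemma~\ref{hasse} gives $S_Z\cdot\omega=(p-1)\,\omega\cdot\omega$. If $f|_Z$ were non-zero, we would have
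\[
 2\,\omega\cdot\omega\geq S_Z\cdot\omega=(p-1)\,\omega\cdot\omega>0,
\]
which is impossible. So $f$ vanishes on $Z_1+Z_2$.

Finally, on each component of $\bar Y$ the bundle $\omega$ is nef and big, and $\omega\cdot\omega$ has intersection zero with every boundary divisor. If $f$ were non-zero on this component, then comparing its divisor with that of the Hasse invariant would again give $2\geq p-1$.
\end{proof}

\subsection{Congruences between weights $2$ and $3$}
Let $N=pN'$ with $p\nmid N'$. Let $\Sigma(N,p)$ be the finite set of isomorphism classes of polarized abelian surfaces $(A,\theta)$ over $\F$ with $\ker\theta\cong\alpha_p^2\times(\Z/N'\Z)^2$. It is the class set of the similitude group of $J$, for the non-principal genus at $p$ and paramodular level $N'$ elsewhere; see \cite[Sect.~5]{vH}. For its relation to definite quinary lattices see \cite{DPRT}. For a prime $\ell\nmid N$, the Brandt matrix acts on functions on $\Sigma(N,p)$ by
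\[
 (B(\ell)\varphi)(A)=\sum_G\varphi(A/G),
\]
where $G$ runs through the maximal isotropic subgroups of $A[\ell]$.

Let $S_2(K(N);\Z_{(p)})$ be the module of cusp forms which are regular on the moduli stack of $(1,N)$-polarized abelian surfaces over $\Z_{(p)}$. It is a lattice in $S_2(K(N))$, stable under the Hecke operators prime to $N$. For $A\in\Sigma(N,p)$, the alternating tensor $\theta^*\in\wedge^2H$ is a generator $\delta_A$ of $\wedge^2\E$, by \eqref{localmodel}.

\begin{theorem}\label{embedding}
 Let $p\geq5$ divide $N$ exactly once. Then the map
 \[
  S_2(K(N);\Z_{(p)})\otimes\F\longrightarrow\{\text{functions }\Sigma(N,p)\to\F\},\qquad f\longmapsto\big(A\mapsto f(A)/\delta_A^2\big),
 \]
 is injective. For primes $\ell\nmid N$ it carries $\ell\,T(\ell)$ to $B(\ell)$. In particular, the characteristic polynomial of $\ell\,T(\ell)$ on $S_2(K(N))$ divides that of $B(\ell)$ modulo $p$.
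\end{theorem}
\begin{proof}
Take $M$ divisible by $N'$. The level structure singles out a cyclic isogeny of degree $N'$ onto $A$, along which we pull back the polarization. This makes $\cY$ a finite \'etale cover of the moduli stack over $W$, and $\Sigma$ is the preimage of $\Sigma(N,p)$. By normality, a cusp form over $W$ pulls back to a section of $\omega^2(-D)$ on $\bar\cY$. It is divisible by $p$ if and only if its pullback is. So the injectivity follows from Proposition~\ref{injective}.

In the classical normalization, a double coset of multiplier $m$ prime to $N$ acts by $f\mapsto m^{-3}\sum\phi^*f(A')$. Here $\phi\colon A\to A'$ runs through the isogenies of the given type, and $\phi^*\theta'=m\theta$. This last equation gives $\phi^*\delta_{A'}=m\,\delta_A$. So on the values $f(A)/\delta_A^2$, the double coset acts as $m^{-1}$ times the corresponding Brandt matrix.
\end{proof}

For an eigenform $f$ and a prime $\ell\nmid N$, let $Q_\ell(f,X)$ be the spin Euler polynomial. Fix a prime of $\bar\Q$ above $p$. If $f$ has weight $2$, let $\bar\rho_f$ be the semisimple four-dimensional Galois representation over $\F$ attached to it by Taylor \cite{Ta}.

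\begin{corollary}\label{congruence}
 Let $p\geq5$ divide $N$ exactly once, and let $f\in S_2(K(N))$ be an eigenform with $\bar\rho_f$ irreducible. Then there is an eigenform $F\in S_3(K(N))$, new at $p$, such that
 \[
  Q_\ell(F,X)=Q_\ell(f,\ell X)\quad\text{in }\F[X]\qquad\text{for all primes }\ell\nmid N.
 \]
\end{corollary}
\begin{proof}
By Theorem~\ref{embedding} and its proof, $f$ gives a non-zero eigenfunction on $\Sigma(N,p)$, for which the eigenvalue of each double coset of multiplier $m$ is multiplied by $m$. Its Euler polynomials, formed as in weight $3$, are therefore $Q_\ell(f,\ell X)$. The Brandt matrices are commuting integral matrices. By the Deligne--Serre lifting lemma, this eigensystem is the reduction of an eigensystem in characteristic zero.

The lifted eigensystem does not belong to a one-dimensional representation, a Saito--Kurokawa lift or a Yoshida lift, since these have reducible Galois representations. Apart from such forms, the complex-valued functions on $\Sigma(N,p)$ are isomorphic as a Hecke module to the $p$-new forms in $S_3(K(N))$. This is proved in \cite{DPRT}, extending work of R\"osner and Weissauer and of van Hoften \cite{vH}.
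\end{proof}

\emph{Remark:} Suppose that an abelian surface over $\Q$ of conductor $N$ is paramodular in the sense of \cite{BK}. Let $p\geq5$ be a prime dividing $N$ exactly once, at which the $p$-torsion is absolutely irreducible. Then Corollary~\ref{congruence} says that a cyclotomic twist of the $p$-torsion arises from $S_3(K(N))$.

\end{document}
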